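\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\GG}{\mathsf{g}}
\newcommand{\III}{\mathscr{I}}
\newcommand{\PA}{\mathscr{A}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Intrinsic dimensional comparison inequalities beyond model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

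\begin{abstract}
We prove a sharp heat kernel comparison theorem in which the infimum of the Ricci curvature is replaced by the \emph{distribution of the Ricci eigenvalues}. On a weighted manifold of finite measure and nonnegative Bakry--\'Emery curvature, the spectrum of the Fisher information matrix of the heat kernel is dominated, in the increasing convex order, by the spectrum of $\Ric_V/(e^{2t\Ric_V}-1)$. The mean traces agree only in Gauss space. A version of the theorem holds on every closed manifold, with no curvature assumption. We deduce bounds for mutual information and Nash entropy, and we prove a determinantal Bishop inequality for balls in which curvature enters only through a geometric mean. The main tool is an explicit Bellman function for a matrix Riccati inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about inequalities which see the whole Ricci tensor of a manifold, and not only its smallest value. A classical example shows what is at stake. Let $(\MM,\GG)$ be a complete connected $n$-dimensional Riemannian manifold, let $V:\MM\to\R$ be smooth, and set
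\begin{equation}
\diff\mu\eqdef e^{-V}\diff\vol,\qquad L\eqdef\Delta-\nabla_{\nabla V},\qquad \Ric_V\eqdef\Ric+\nabla^2V.
\end{equation}
Write $P_t=e^{tL}$ for the heat semigroup and $p_t(x,z)$ for its kernel with respect to $\mu$. If $\Ric_V\succeq K\GG$ for some $K\in\R$, the reverse local Poincar\'e inequality \cite[Theorem~4.7.2]{BGL14} states that every bounded $f$ satisfies
\begin{equation}\label{eq:rev-poincare}
|\nabla P_tf|^2\le\varphi_t(K)\big(P_t(f^2)-(P_tf)^2\big),\qquad\text{where}\quad \varphi_t(\lambda)\eqdef\frac{\lambda}{e^{2\lambda t}-1},\quad\varphi_t(0)\eqdef\frac1{2t}.
\end{equation}
By duality, \eqref{eq:rev-poincare} is a statement about the \emph{Fisher information matrix} of the heat kernel,
\begin{equation}
\III_t(x)\eqdef\int_\MM\frac{(\nabla_xp_t(x,z))^{\otimes2}}{p_t(x,z)}\diff\mu(z).
\end{equation}
Namely, it says that
\begin{equation}\label{eq:classical}
\forall\ x\in\MM,\qquad \III_t(x)\preceq\varphi_t(K)\,\GG.
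\end{equation}
The trace of $\III_t$ is the rate of entropy production, so bounds of this kind control entropy and volume.

Inequality \eqref{eq:classical} loses information in two ways. First, it treats all \emph{directions} alike. For a Gaussian measure on $\R^n$ with $\nabla^2V=A$, Mehler's formula gives
\begin{equation}\label{eq:mehler}
\III_t=\varphi_t(A),
\end{equation}
so a direction with curvature $\lambda$ becomes invisible after time $1/\lambda$, while \eqref{eq:classical} records only the smallest $\lambda$. Second, it treats all \emph{points} alike. If $\Ric_V$ vanishes at one point, then \eqref{eq:classical} gives nothing better than the Euclidean bound, however curved the rest of $\MM$ is.

Eskenazis and Shenfeld \cite{ES24}, building on Dembo's determinantal logarithmic Sobolev inequality \cite{Dem90}, proposed to repair losses of the first kind through \emph{intrinsic dimensional} inequalities, which involve the spectrum of a Fisher information matrix. They derived such inequalities on space forms from a matrix Riccati inequality. Aishwarya, Rotem and Shenfeld \cite{ARS25} later obtained related inequalities under nonnegative sectional curvature. In both works the curvature input is a single constant.

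Our aim is to remove both losses on general weighted manifolds. We show that the Gaussian formula \eqref{eq:mehler} remains an upper bound \emph{in distribution} when $A$ is replaced by the variable tensor $\Ric_V$. The results are arranged as follows.

\medskip

{\bf Part 1. Weighted manifolds: Bellman functions}
\begin{itemize}
\item Comparison of the Fisher spectrum with the Ricci spectrum (Section \ref{sec:comparison}).
\item The equality case (Section \ref{sec:equality}).
\item Mutual information and Nash entropy (Section \ref{sec:entropy}).
\end{itemize}

{\bf Part 2. Geodesic balls: localization}
\begin{itemize}
\item A determinantal Bishop inequality (Section \ref{sec:balls}).
\end{itemize}

\subsection{Weighted manifolds: Bellman functions}
We denote the eigenvalues of $\III_t(x)$ and of $\Ric_V(x)$ by
\begin{equation}
\sigma_1(t,x)\ge\cdots\ge\sigma_n(t,x)\qquad\text{and}\qquad\rho_1(x)\le\cdots\le\rho_n(x).
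\end{equation}
The orders are opposite because $\varphi_t$ is decreasing. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $\mu$ is a probability measure and $\Ric_V\succeq0$. Then, for every $t>0$, every $k\in\{1,\ldots,n\}$ and every convex nondecreasing $\Psi:[0,\infty)\to\R$,
\begin{equation}\label{eq:main}
\sum_{j=1}^k\int_\MM\Psi\big(\sigma_j(t,x)\big)\diff\mu(x)\le\sum_{j=1}^k\int_\MM\Psi\left(\frac{\rho_j(x)}{e^{2t\rho_j(x)}-1}\right)\diff\mu(x).
\end{equation}
In particular,
\begin{equation}\label{eq:trace}
\int_\MM\tr\III_t\diff\mu\le\int_\MM\tr\varphi_t(\Ric_V)\diff\mu.
\end{equation}
Equality holds in \eqref{eq:trace} for some $t>0$ if and only if $\MM$ is isometric to $\R^n$ and $\mu$ is a Gaussian measure, with arbitrary covariance. In that case \eqref{eq:main} is always an equality.
\end{theorem}

For $k=1$, Theorem \ref{thm:main} gives the sharp dimension-free estimates
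\begin{equation}\label{eq:Lq}
\forall\ q\in[1,\infty],\qquad\left\|\sup_f\frac{|\nabla P_tf|^2}{P_t(f^2)-(P_tf)^2}\right\|_{L_q(\mu)}\le\big\|\varphi_t(\rho_1)\big\|_{L_q(\mu)},
\end{equation}
of which the classical inequality \eqref{eq:rev-poincare} is the endpoint $q=\infty$. For general $k$, the theorem says that the $k$ most visible directions are controlled by the $k$ least curved ones, whatever the ambient dimension. Variable curvature is familiar in Poincar\'e inequalities for the measure $\mu$ itself, as in the work of Brascamp--Lieb \cite{BL76} and Veysseire \cite{Vey10}. We know of no earlier sharp comparison of the form \eqref{eq:main} for the heat kernel.

Negative curvature can be allowed at a quadratic cost. Let $\bar\varphi_t$ agree with $\varphi_t$ on $[0,\infty)$, and with its second order Taylor polynomial on $(-\infty,0]$:
\begin{equation}
\forall\ \lambda\le0,\qquad\bar\varphi_t(\lambda)\eqdef\frac1{2t}-\frac\lambda2+\frac{t\lambda^2}6.
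\end{equation}

\begin{theorem}\label{thm:signed}
Suppose that $\mu$ is a probability measure and that $\Ric_V$ is bounded below, which is automatic if $\MM$ is closed. Then, for every $t>0$ and $k\in\{1,\ldots,n\}$,
\begin{equation}\label{eq:signed}
\sum_{j=1}^k\int_\MM\sigma_j(t,x)\diff\mu(x)\le\sum_{j=1}^k\int_\MM\bar\varphi_t\big(\rho_j(x)\big)\diff\mu(x).
\end{equation}
\end{theorem}

The value of the lower bound does not appear in \eqref{eq:signed}. Integrating in time leads to entropy inequalities. Define the mutual information of the stationary diffusion, and the Nash entropy, by
\begin{equation}\label{eq:entropies}
\begin{split}
\mathsf{J}(t)&\eqdef\iint p_t\log p_t\diff\mu\diff\mu,\\
\mathsf{N}(t,x)&\eqdef-\int_\MM p_t(x,z)\log\big(p_t(x,z)e^{-V(z)}\big)\diff\mu(z)-\frac n2\log(4\pi et).
\end{split}
\end{equation}

\begin{corollary}\label{cor:entropy}
Let $\mu$ be a probability measure and $t>0$. If $\Ric_V\succeq0$, then
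\begin{equation}\label{eq:mutual}
\mathsf{J}(t)\le-\frac12\int_\MM\log\det\big(\mathsf{Id}-e^{-2t\Ric_V}\big)\diff\mu,
\end{equation}
with equality for all Gaussian measures. If $\MM$ is closed, then with no assumption on the curvature,
\begin{equation}\label{eq:nash}
\int_\MM\mathsf{N}(t,\cdot)\diff\mu\le\frac12\sum_{j=1}^n\int_\MM\big(\theta(t\rho_j)-t\rho_j\big)\diff\mu\le-\frac t2\int_\MM\tr\Ric_V\diff\mu+\frac{t^2}{12}\int_\MM|\Ric_V|^2\diff\mu,
\end{equation}
where $\theta(y)=\log\frac{\sinh y}{y}$ for $y>0$ and $\theta(y)=\frac{y^2}6$ for $y\le0$.
\end{corollary}

Bounds on mutual information under a uniform convexity assumption appear in \cite{LMW24}. In contrast, \eqref{eq:mutual} allows the curvature to degenerate. When $V$ is constant, the linear term of \eqref{eq:nash} is the true first order term as $t\to0$; see \cite{Xu12}.

\subsection{Geodesic balls: localization}
Now let $V=0$, and allow $\MM$ to have infinite volume. For $m\in\{1,\ldots,n-1\}$, let $\kappa_m(x)$ be the least $m$-intermediate curvature at $x$ in the sense of Brendle, Hirsch and Johne \cite{BHJ24}. That is,
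\begin{equation}
\kappa_m(x)\eqdef\min\sum_{i=1}^m\sum_{j=i+1}^n\sec(e_i,e_j),
\end{equation}
where the minimum is over orthonormal bases of $T_x\MM$. Thus $\kappa_1=\rho_1$ and $\kappa_{n-1}=\frac12\mathrm{Scal}$.

\begin{theorem}\label{thm:balls}
Let $(\MM,\GG)$ be a complete manifold of dimension $n\ge2$ with $\Ric\succeq0$. Then every geodesic ball $B$ of radius $r$ satisfies
\begin{equation}\label{eq:bishop}
\vol(B)\le C_n\,r^n\exp\left(-\frac1{2\vol(B)}\int_B\log\det\big(\mathsf{Id}+r^2\Ric\big)\diff\vol\right).
\end{equation}
More generally, suppose that $\kappa_m\ge0$ on $B$. Set $\lambda_j=\rho_j$ for $j<m$ and $\lambda_j=\max\{\rho_j,\kappa_m\}$ for $j\ge m$. Then
\begin{equation}\label{eq:bishop*}
\vol(B)\le C_n\,r^n\exp\left(-\frac1{2\vol(B)}\int_B\sum_{j=1}^n\log\big(1+r^2\lambda_j\big)\diff\vol\right).
\end{equation}
\end{theorem}

Inequality \eqref{eq:bishop} is the case $m=1$ of \eqref{eq:bishop*}. Its two sides are comparable at all scales on every product of a Euclidean space with round spheres of dimension at least two and arbitrary radii.

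If $\kappa_m\ge1$ everywhere, \eqref{eq:bishop*} gives $\vol(B)\le C_nr^{m-1}$. This is the volume growth theorem of Antonelli \cite{Ant26} and Koirala \cite{Koi26}. Its case $m=n-1$ is Gromov's conjecture, proved in \cite{Ge26,KZ26,Ant26}. Theorem \ref{thm:balls} replaces the positive pointwise bound by a geometric mean, and accounts for all Ricci eigenvalues at once. For scalar curvature alone, Hu, Huang and Liu \cite{HHL26} have a stronger estimate, with fractional moments in place of the logarithm. For the total volume of a closed manifold of positive Ricci curvature, Kwong \cite{Kwo26} has a bound in terms of an average of a negative power of $\det\Ric$.

Several ingredients of our proofs are known. The tensor $\III_t$ was studied in \cite{ISS08}, and its relation to the dependence of the Nash entropy on the base point was exploited by Bamler \cite{Bam20}. Forms of the Riccati computation in Lemma \ref{lem:riccati} appear in \cite{Ge26,Koi26,CK26}. The use of a Weitzenb\"ock formula on spectral projections of $\III_t$ is due to Ge \cite{Ge26}; see also \cite{Koi26}. The new ingredient is to test the Riccati inequality against a nonlinear function of the spectrum, chosen so that every Gaussian solution gives equality.

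\part{Weighted manifolds: Bellman functions}

\section{Preliminaries}

Throughout this part, $\Ric_V\succeq-K\GG$ for some $K\ge0$. Then the diffusion $\{X_s\}_{s\ge0}$ generated by $L$ does not explode, $P_t1=1$, and $\mu$ is invariant \cite[Section~3.2]{BGL14}. We identify symmetric $2$-tensors with self-adjoint endomorphisms. On tensors, $L$ is defined with the connection Laplacian.

\subsection{Finite partitions}
To avoid differentiating $\III_t$, we approximate it from below by smooth tensors. Given a finite Borel partition $\PA$ of $\MM$, whose null cells we discard, set
\begin{equation}
\forall\ A\in\PA,\quad u_A\eqdef P_t\mathbf 1_A,\qquad\qquad\III^\PA_t\eqdef\sum_{A\in\PA}\frac{(\nabla u_A)^{\otimes2}}{u_A}.
\end{equation}
The functions $u_A$ are smooth and positive for $t>0$, and they sum to $1$. Fix a refining sequence of finite partitions which generates the Borel $\sigma$-algebra. All limits in $\PA$ are taken along this sequence.

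\begin{lemma}\label{lem:partition}
We have $0\preceq\III_t^\PA\preceq(K+\frac1{2t})\GG$. Moreover, $\III_t^\PA(x)$ increases to $\III_t(x)$ for every $t>0$ and $x\in\MM$.
\end{lemma}

\begin{proof}
Fix $t$, $x$ and a unit vector $e\in T_x\MM$, and let $f=\sum_A\partial_e\log u_A(t,x)\mathbf 1_A$. At the point $x$ we have $P_tf=0$ and $\partial_eP_tf=P_t(f^2)=\III_t^\PA(e,e)$. Hence \eqref{eq:rev-poincare} gives $\III^\PA_t(e,e)\le\varphi_t(-K)\le K+\frac1{2t}$.

Interior parabolic estimates bound each derivative of $p_t(\cdot,z)$ near $x$ by the $L_1$ norm of the kernel on a fixed compact space-time cylinder. That norm is integrable in $z$, so $u_A$ can be differentiated under the integral sign. It follows that $f$ is the conditional expectation of $\partial_e\log p_t(x,\cdot)$ given $\PA$, under the probability measure $p_t(x,\cdot)\mu$. The second claim now follows from $L_2$ martingale convergence.
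\end{proof}

\subsection{The matrix Riccati inequality}

\begin{lemma}\label{lem:riccati}
Let $I=\III^\PA_t$ and $W^\PA\eqdef\sum_Au_A(\nabla^2\log u_A+I)^2\succeq0$. Then
\begin{equation}\label{eq:riccati}
(\partial_t-L)I=-2I^2-\Ric_VI-I\,\Ric_V-2W^\PA.
\end{equation}
\end{lemma}

\begin{proof}
A positive solution $u$ of $\partial_tu=Lu$ satisfies $(\partial_t-L)\nabla u=-\Ric_V\nabla u$. The second differential of the map $(u,\omega)\mapsto\omega^{\otimes2}/u$ in the direction $(b,\eta)$ is $\frac2u(\eta-\frac bu\omega)^{\otimes2}$. By the chain rule, the tensor $S=(\nabla u)^{\otimes2}/u$ therefore satisfies
\begin{equation*}
(\partial_t-L)S=-2u(\nabla^2\log u)^2-\Ric_VS-S\,\Ric_V.
\end{equation*}
Sum this over $u=u_A$. Since $\sum_Au_A=1$, we have $\sum_Au_A\nabla^2\log u_A=-I$, and consequently $\sum_Au_A(\nabla^2\log u_A)^2=I^2+W^\PA$.
\end{proof}

\section{Comparison of the Fisher spectrum with the Ricci spectrum}\label{sec:comparison}

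In this section we prove \eqref{eq:main} and \eqref{eq:signed}. Fix the terminal time $T>0$. Call a function $\Psi:\R\to\R$ \emph{admissible} if it is smooth and convex, vanishes on a neighborhood of $(-\infty,0]$, and has derivative $1$ on a neighborhood of $[\frac1{2T},\infty)$.

\subsection{The Bellman function}
Let $\Psi$ be admissible. For $t\in(0,T]$ and $\lambda\in\R$, define
\begin{equation}\label{eq:ell-a}
\ell_t(\lambda)\eqdef\begin{cases}\varphi_t(\lambda)&\text{if }\lambda\ge0,\\[2pt] \frac1{2t}-\frac\lambda2&\text{if }\lambda\le0,\end{cases}
\qquad
a_t(\lambda)\eqdef\begin{cases}\Psi'\big(\varphi_T(\lambda)\big)\dfrac{\sinh^2(\lambda t)}{\sinh^2(\lambda T)}&\text{if }\lambda>0,\\[6pt] t^2/T^2&\text{if }\lambda\le0.\end{cases}
\end{equation}
Both functions are $C^1$ in $(t,\lambda)$. The map $\ell_t:\R\to(0,\infty)$ is a bijection with negative derivative. The function $a_t$ vanishes for all $\lambda$ beyond a threshold which does not depend on $t$. We can thus define $F:(0,T]\times\R\to\R$ and $h_t:\R\to\R$ by
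\begin{equation}\label{eq:F-h}
F\big(t,\ell_t(\lambda)\big)\eqdef-\int_\lambda^\infty a_t(y)\,\ell_t'(y)\diff y,\qquad h_t(\lambda)\eqdef2\int_\lambda^\infty a_t(y)\,\ell_t(y)\diff y,
\end{equation}
together with $F(t,s)\eqdef0$ for $s\le0$. Then
\begin{equation}\label{eq:dF}
\partial_sF\big(t,\ell_t(\lambda)\big)=a_t(\lambda),
\end{equation}
and $F$ vanishes near $s=0$. Hence $F$ and $\partial_sF$ are $C^1$.

\begin{lemma}\label{lem:bellman}
The functions $F$ and $h_t$ have the following properties.
\begin{enumerate}
\item[(i)] $F(t,\cdot)$ is convex and nondecreasing, $0\le F(t,s)\le t^2s/T^2$ for $s\ge0$, and $F(T,\cdot)=\Psi$.
\item[(ii)] $h_t$ is convex, nonincreasing and nonnegative.
\item[(iii)] For every $s\ge0$ and $R\in\R$,
\begin{equation}\label{eq:bellman}
\partial_tF(t,s)-2s(s+R)\,\partial_sF(t,s)\le h_t(R).
\end{equation}
\item[(iv)] For every $\lambda\in\R$, we have $\int_0^Th_t(\lambda)\diff t=\Psi(\bar\varphi_T(\lambda))$.
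\end{enumerate}
\end{lemma}

\begin{proof}
Since $y\coth y$ increases on $(0,\infty)$ and $t\le T$, the ratio $\sinh(\lambda t)/\sinh(\lambda T)$ is nonincreasing in $\lambda>0$. So is $\Psi'(\varphi_T(\lambda))$. Hence $a_t$ is nonincreasing with values in $[0,t^2/T^2]$. Also $a_T=\Psi'\circ\ell_T$. Together with \eqref{eq:dF} and $h_t'=-2a_t\ell_t$, this proves (i) and (ii).

We next claim that, at the point $s=\ell_t(\lambda)$,
\begin{equation}\label{eq:contact}
\partial_tF(t,s)-2s(s+\lambda)\,\partial_sF(t,s)=h_t(\lambda).
\end{equation}
Suppose first that $\lambda\ge0$, and write $\varphi=\varphi_t(\lambda)$, $a=a_t(\lambda)$ and $b=-\partial_\lambda\varphi$. Using $2\varphi+\lambda=\lambda\coth(\lambda t)$, we find
\begin{equation}\label{eq:odes}
\partial_t\varphi=-2\varphi(\varphi+\lambda),\qquad\partial_tb=-2(2\varphi+\lambda)b+2\varphi,\qquad\partial_ta=2(2\varphi+\lambda)a.
\end{equation}
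Therefore $\partial_t(ab)=2a\varphi$, and \eqref{eq:F-h} gives
\begin{equation}\label{eq:along}
\forall\ \lambda\ge0,\qquad\frac{\diff}{\diff t}F\big(t,\varphi_t(\lambda)\big)=h_t(\lambda).
\end{equation}
By the first equation of \eqref{eq:odes}, this is \eqref{eq:contact}.

Suppose now that $\lambda<0$, so that $s=\frac1{2t}-\frac\lambda2$ and $s(s+\lambda)=\frac1{4t^2}-\frac{\lambda^2}4$. In this range,
\begin{equation}\label{eq:negative}
F(t,s)=F\Big(t,\frac1{2t}\Big)+\frac{t^2}{T^2}\Big(s-\frac1{2t}\Big),\qquad h_t(\lambda)=h_t(0)-\frac{t\lambda}{T^2}+\frac{t^2\lambda^2}{2T^2}.
\end{equation}
By \eqref{eq:along} at $\lambda=0$, we get $\partial_tF(t,s)=h_t(0)-\frac{t\lambda}{T^2}+\frac1{2T^2}$. Subtracting $\frac{2t^2}{T^2}s(s+\lambda)$ gives \eqref{eq:contact} again.

To prove (iii) for $s>0$, write $s=\ell_t(\lambda)$. By \eqref{eq:contact} and the convexity of $h_t$,
\begin{equation}\label{eq:tangent}
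\partial_tF(t,s)-2s(s+R)\,\partial_sF(t,s)=h_t(\lambda)+h_t'(\lambda)(R-\lambda)\le h_t(R).
\end{equation}
For $s=0$, the left-hand side of \eqref{eq:bellman} vanishes and $h_t(R)\ge0$.

Finally, (i) shows that $F(t,\varphi_t(\lambda))\le t/(2T^2)$ for $\lambda\ge0$. Integrating \eqref{eq:along} over $(0,T]$ thus proves (iv) for such $\lambda$. For $\lambda<0$, \eqref{eq:negative} gives $\int_0^Th_t(\lambda)\diff t=\Psi(\frac1{2T})-\frac\lambda2+\frac{T\lambda^2}6$. This equals $\Psi(\bar\varphi_T(\lambda))$ because $\Psi'=1$ on $[\frac1{2T},\infty)$.
\end{proof}

\subsection{A local comparison inequality}
Theorems \ref{thm:main} and \ref{thm:signed} follow from a pointwise inequality, in which $\mu$ need not be finite.

\begin{proposition}\label{prop:local}
Let $\Psi$ be admissible and $k\in\{1,\ldots,n\}$. Then
\begin{equation}\label{eq:local}
\forall\ x\in\MM,\qquad\sum_{j=1}^k\Psi\big(\sigma_j(T,x)\big)\le\int_0^TP_{T-t}\Big[\sum_{j=1}^kh_t(\rho_j)\Big](x)\diff t.
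\end{equation}
\end{proposition}

\begin{proof}
Fix $\PA$, and let $s_1\ge\cdots\ge s_n\ge0$ be the eigenvalues of $I=\III^\PA_t$. On $(0,T]\times\MM$, define
\begin{equation}
w\eqdef\sum_{j=1}^kF(t,s_j),\qquad q\eqdef\sum_{j=1}^kh_t(\rho_j).
\end{equation}
The function $q$ is nonnegative and locally Lipschitz. The function $w$ is continuous, and Lemmas \ref{lem:partition} and \ref{lem:bellman}(i) give $0\le w\le Ct$ for some $C=C(n,K,T)$.

We first show that $(\partial_t-L)w\le q$ in the barrier sense. Fix $(t_0,x_0)$ and orthonormal eigenvectors $E_1,\ldots,E_k$ of $I(t_0,x_0)$ for the eigenvalues $s_1,\ldots,s_k$. Extend them near $x_0$ by parallel transport along radial geodesics, so that $\nabla E_i=0$ and $LE_i=0$ at $x_0$. Set
\begin{equation*}
Q(t,x)\eqdef\big(I(E_i,E_j)\big)_{i,j=1}^k,\qquad\tilde w\eqdef\tr F(t,Q).
\end{equation*}
Since $F(t,\cdot)$ is nondecreasing, eigenvalue interlacing gives $\tilde w\le w$, with equality at $(t_0,x_0)$. Since $F(t,\cdot)$ is $C^2$ and convex, so is the map $Q\mapsto\tr F(t,Q)$; see \cite{LS01}. Its second differential therefore contributes a nonpositive term to $(\partial_t-L)\tilde w$. At $(t_0,x_0)$ the matrix $Q$ is diagonal. Writing $R_i=\Ric_V(E_i,E_i)$, we get at this point
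\begin{equation}\label{eq:barrier}
\begin{split}
(\partial_t-L)\tilde w&\le\sum_{i=1}^k\Big\{\partial_tF(t,s_i)+\partial_sF(t,s_i)\,\big((\partial_t-L)I\big)(E_i,E_i)\Big\}\\
&\stackrel{\eqref{eq:riccati}}{\le}\sum_{i=1}^k\Big\{\partial_tF(t,s_i)-2s_i(s_i+R_i)\,\partial_sF(t,s_i)\Big\}\\
&\stackrel{\eqref{eq:bellman}}{\le}\sum_{i=1}^kh_t(R_i)\le\sum_{i=1}^k\big\langle h_t(\Ric_V)E_i,E_i\big\rangle\le q.
\end{split}
\end{equation}
The last two steps are Jensen's inequality and Ky Fan's maximum principle. They use that $h_t$ is convex and nonincreasing.

Now let $\delta\in(0,T)$ and let $\Omega\ni x$ be a smooth relatively compact domain. Let $v$ solve $(\partial_t-L)v=q$ on $(\delta,T]\times\Omega$, with $v=w$ on the parabolic boundary. Suppose that $w-v-\eta(t-\delta)$ has a positive maximum for some $\eta>0$. The maximum is attained off the parabolic boundary, and there the barrier satisfies $(\partial_t-L)\tilde w\ge q+\eta$, contradicting \eqref{eq:barrier}. Hence $w\le v$. Let $\tau$ be the minimum of $T-\delta$ and the exit time from $\Omega$. It\^o's formula for $v$ gives
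\begin{equation*}
w(T,x)\le\mathbb E_x\Big[w(T-\tau,X_\tau)+\int_0^\tau q(T-s,X_s)\diff s\Big].
\end{equation*}
Let $\Omega$ exhaust $\MM$. Since the diffusion does not explode, $w$ is bounded and $q\ge0$, we obtain
\begin{equation*}
w(T,x)\le C\delta+\int_\delta^TP_{T-t}[q(t,\cdot)](x)\diff t.
\end{equation*}
Finally, let $\delta\to0$, recall that $F(T,\cdot)=\Psi$, and pass to the limit in $\PA$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and of Theorem \ref{thm:signed}]
Integrate \eqref{eq:local} against the invariant probability measure $\mu$. By Lemma \ref{lem:bellman}(iv), every admissible $\Psi$ satisfies
\begin{equation}\label{eq:admissible}
\sum_{j=1}^k\int_\MM\Psi\big(\sigma_j(T,\cdot)\big)\diff\mu\le\sum_{j=1}^k\int_\MM\Psi\big(\bar\varphi_T(\rho_j)\big)\diff\mu.
\end{equation}
For $c\in[0,\frac1{2T})$ and small $\e>0$, choose an admissible $\Psi$ with $\Psi''$ supported in $(c,c+\e)$. Then $(s-c-\e)_+\le\Psi(s)\le(s-c)_+$. Letting $\e\to0$ shows that \eqref{eq:admissible} also holds for $\Psi(s)=(s-c)_+$. The case $c=0$ is Theorem \ref{thm:signed}.

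If $\Ric_V\succeq0$, then all $\sigma_j(T,\cdot)$ and $\varphi_T(\rho_j)$ lie in $[0,\frac1{2T}]$. On this interval, any convex nondecreasing $\Psi$ can be written as
\begin{equation*}
\Psi(s)=\Psi(0)+\int_{[0,1/(2T))}(s-c)_+\diff\nu(c)
\end{equation*}
with a finite measure $\nu\ge0$. Integrating in $c$ proves \eqref{eq:main}.
\end{proof}

\begin{remark}
Suppose that $\rho_j\ge c_j\ge0$ on $\MM$ for constants $c_1,\ldots,c_n$. Then the same approximation in \eqref{eq:local} gives $\sum_{j\le k}\sigma_j(t,x)\le\sum_{j\le k}\varphi_t(c_j)$ at every point, even if $\mu$ is infinite. The eigenspaces of $\Ric_V$ are not required to be parallel.
\end{remark}

\section{The equality case}\label{sec:equality}

Gaussian measures give equality by \eqref{eq:mehler}. To finish the proof of Theorem \ref{thm:main}, assume that equality holds in \eqref{eq:trace} at time $T$. We shall use the standard fact that a bounded function $f$ with $Lf\ge0$ on a complete manifold of finite measure is constant.

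\begin{lemma}\label{lem:equality}
We have $\III_t=\varphi_t(\Ric_V)$ almost everywhere on $(0,T)\times\MM$.
\end{lemma}

\begin{proof}
For an admissible $\Psi$ and a tensor $I\succeq0$, set
\begin{equation*}
D_\Psi(I)\eqdef\tr h_t(\Ric_V)-\tr\big[\partial_tF(t,I)-2\,\partial_sF(t,I)\,I\,(I+\Ric_V)\big].
\end{equation*}
This is continuous in $I$. Let $(s_i,E_i)$ and $(\rho_j,e_j)$ be orthonormal eigensystems of $I$ and $\Ric_V$. By \eqref{eq:tangent},
\begin{equation}\label{eq:defect}
D_\Psi(I)=\sum_{i,j=1}^n\langle E_i,e_j\rangle^2\cdot\begin{cases}h_t(\rho_j)-h_t(y_i)-h_t'(y_i)(\rho_j-y_i)&\text{if }s_i=\ell_t(y_i),\\ h_t(\rho_j)&\text{if }s_i=0,\end{cases}
\end{equation}
so $D_\Psi\ge0$.

For $k=n$, the function $w=\tr F(t,\III^\PA_t)$ is $C^1$ in time and $C^2$ in space. The first two lines of \eqref{eq:barrier} give $(\partial_t-L)w\le q-D_\Psi(\III_t^\PA)$. Apply It\^o's formula directly to $w$, take limits as in Proposition \ref{prop:local}, and integrate against $\mu$. By Fatou's lemma in $\PA$,
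\begin{equation*}
\int_0^T\!\!\int_\MM D_\Psi(\III_t)\diff\mu\diff t\le\int_\MM\Big(\tr\Psi\big(\varphi_T(\Ric_V)\big)-\tr\Psi(\III_T)\Big)\diff\mu.
\end{equation*}
Let $\Psi$ tend to $s\mapsto s_+$ as above. The right-hand side tends to $0$ by assumption. Moreover, $h_t$ and $h_t'$ converge pointwise to the functions obtained by putting $\Psi'\equiv1$ in \eqref{eq:ell-a}. The limiting $h_t$ is positive and strictly convex, and by Fatou's lemma the corresponding sum \eqref{eq:defect} vanishes almost everywhere. At such points $s_i=\varphi_t(\rho_j)$ whenever $\langle E_i,e_j\rangle\ne0$, which proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
The tensor $\Phi=\varphi_t(\Ric_V)$ is smooth and positive definite. It commutes with $\Ric_V$ and satisfies $\partial_t\Phi=-2\Phi^2-2\Ric_V\Phi$. By Lemmas \ref{lem:partition} and \ref{lem:equality}, we can pass to the limit in \eqref{eq:riccati} in the sense of distributions on $(0,T)\times\MM$. This gives $2W^\PA\to L\Phi$. Thus $L\tr\Phi\ge0$, and so $\tr\Phi$ is constant in space. As $W^\PA\succeq0$, it follows that
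\begin{equation}\label{eq:W-zero}
W^\PA\to0\quad\text{locally in }L_1,\qquad\text{and}\qquad L\Phi=0.
\end{equation}

Let $A_0$ be a cell of one of our partitions. For every finer partition $\PA$, Cauchy--Schwarz gives
\begin{equation*}
\Big|\sum_{A\subseteq A_0}u_A\big(\nabla^2\log u_A+\III_t^\PA\big)\Big|^2\le\tr W^\PA.
\end{equation*}
The sum equals $\nabla^2u_{A_0}-\sum_{A\subseteq A_0}(\nabla u_A)^{\otimes2}/u_A+u_{A_0}\III^\PA_t$. By martingale convergence, it tends to $\int_{A_0}p_t(\nabla_x^2\log p_t+\III_t)\diff\mu(z)$. By \eqref{eq:W-zero}, for almost every $(t,x)$ this integral vanishes for all cells $A_0$. Hence, by continuity,
\begin{equation*}
\forall\ t\in(0,T),\ x,z\in\MM,\qquad\nabla_x^2\log p_t(x,z)=-\Phi(t,x).
\end{equation*}

Fix $t$. The functions $\log p_t(\cdot,z)-\log p_t(\cdot,z')$ have parallel gradients. These gradients span $T_x\MM$, because $\nabla_x\log p_t(x,\cdot)$ has mean zero and covariance $\Phi\succ0$ under $p_t(x,\cdot)\mu$. Taking linear combinations, we obtain a local isometry $\MM\to\R^n$. It is an isometry since $\MM$ is complete and connected. By \eqref{eq:W-zero}, the entries of $\Phi$ are now bounded $L$-harmonic functions, so they are constant. Thus $\nabla^2V$ is constant and $\mu$ is Gaussian.
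\end{proof}

\section{Mutual information and Nash entropy}\label{sec:entropy}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
For each $z$, the density $p_t(\cdot,z)$ lies in $L_2(\mu)$ and tends to $1$ in $L_2(\mu)$ as $t\to\infty$. Integrating de Bruijn's identity for this solution with respect to $z$, we get
\begin{equation}\label{eq:debruijn}
\mathsf{J}(t)=\int_t^\infty\!\!\int_\MM\tr\III_s\diff\mu\diff s.
\end{equation}
Since $\int_t^\infty\varphi_s(\lambda)\diff s=-\frac12\log(1-e^{-2\lambda t})$ for $\lambda\ge0$, inequality \eqref{eq:mutual} follows from \eqref{eq:trace}.

Now let $\MM$ be closed. By \eqref{eq:entropies},
\begin{equation}\label{eq:N-J}
\int_\MM\mathsf{N}(t,\cdot)\diff\mu=\int_\MM V\diff\mu-\mathsf{J}(t)-\frac n2\log(4\pi et).
\end{equation}
This tends to $0$ as $t\to0$, by the short time expansion of the heat kernel. Hence \eqref{eq:debruijn} and Theorem \ref{thm:signed} give
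\begin{equation*}
\int_\MM\mathsf{N}(t,\cdot)\diff\mu=\int_0^t\!\!\int_\MM\Big(\tr\III_s-\frac n{2s}\Big)\diff\mu\diff s\le\sum_{j=1}^n\int_\MM\int_0^t\Big(\bar\varphi_s(\rho_j)-\frac1{2s}\Big)\diff s\diff\mu.
\end{equation*}
The inner integral on the right equals $\frac12(\theta(t\rho_j)-t\rho_j)$. Since $\theta(y)\le y^2/6$, this proves \eqref{eq:nash}.
\end{proof}

\begin{remark}
If $\MM$ is closed and $\Ric_V\succ0$, letting $t\to\infty$ in \eqref{eq:nash} and \eqref{eq:N-J} gives
\begin{equation}\label{eq:infinite-time}
\int_\MM V\diff\mu+\frac12\int_\MM\log\det\Ric_V\diff\mu\le\frac n2\log(2\pi e).
\end{equation}
The Euclidean counterpart of this limiting case is the inverse logarithmic Sobolev inequality of Artstein-Avidan, Klartag, Sch\"utt and Werner \cite{AKSW12}.
\end{remark}

\part{Geodesic balls: localization}

\section{A determinantal Bishop inequality}\label{sec:balls}

In this section we prove Theorem \ref{thm:balls}. Here $V=0$ and $\Ric\succeq0$. Integrals in space are taken against the Riemannian volume, which we also denote by $|\cdot|$. The letter $C$ stands for constants depending only on $n$. Since we do not track constants, a quadratic Bellman function suffices. Its strict convexity pays for the cutoff and for the intermediate curvature.

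\subsection{A curvature estimate}

\begin{lemma}\label{lem:curvature}
Let $0\preceq G\preceq\GG$ be a smooth symmetric tensor with eigenvalues $\gamma_1\ge\cdots\ge\gamma_n$, and let $\chi$ be a Lipschitz function vanishing outside $B$. With $\lambda_j$ as in Theorem \ref{thm:balls},
\begin{equation}\label{eq:curvature}
\int\chi^2\sum_{j=1}^n\lambda_j\gamma_j^2\le C\int\Big(\chi^2\big(\langle\Ric,G^2\rangle+|\nabla G|^2\big)+|\nabla\chi|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
The rearrangement inequality for traces gives $\sum_j\rho_j\gamma_j^2\le\langle\Ric,G^2\rangle$. It therefore suffices to bound $\int\chi^2\kappa_m\gamma_m^2$. Let $e_1,\ldots,e_n$ be an orthonormal eigenbasis of $G$, ordered as the eigenvalues, and put $\gamma_{n+1}=0$. For $l\in\{m,\ldots,n\}$, define
\begin{equation*}
\delta_l\eqdef\gamma_l-\gamma_{l+1},\qquad T_l\eqdef\sum_{i\le l}\Ric(e_i,e_i),\qquad Z_l\eqdef\sum_{i\le l<j}\sec(e_i,e_j).
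\end{equation*}
The tensor $S_l=\delta_l\sum_{i\le l}e_i^{\otimes2}$ equals $(G-\gamma_{l+1}\GG)_+-(G-\gamma_l\GG)_+$. It is thus a Lipschitz equivariant function of $G$, and $|\nabla S_l|\le C|\nabla G|$ almost everywhere.

Let $S$ be any compactly supported Lipschitz symmetric tensor, with eigenvalues $s_i$ and orthonormal eigenvectors $v_i$. Integration by parts and the Ricci identity give the classical formula
\begin{equation*}
\int\sum_{i<j}\sec(v_i,v_j)(s_i-s_j)^2=\int\Big(|\mathrm{div}\,S|^2-\sum_{i,j,k}\nabla_iS_{jk}\nabla_jS_{ik}\Big).
\end{equation*}
The right-hand side is at most $C\int|\nabla S|^2$. Taking $S=\chi S_l$ yields
\begin{equation}\label{eq:mixed}
\int\chi^2\delta_l^2Z_l\le C\int\big(\chi^2|\nabla G|^2+|\nabla\chi|^2\big).
\end{equation}

For every $m$-element set $J\subseteq\{1,\ldots,l\}$, the definition of $\kappa_m$ gives
\begin{equation*}
\kappa_m\le\sum_{i\in J}\Ric(e_i,e_i)-\sum_{i,j\in J,\ i<j}\sec(e_i,e_j).
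\end{equation*}
Average over $J$, using $\sum_{i<j\le l}\sec(e_i,e_j)=\frac12(T_l-Z_l)$ and $\Ric\succeq0$. We get $\kappa_m\le T_l+\beta_lZ_l$, where $\beta_l=\frac{m(m-1)}{2l(l-1)}$ if $m\ge2$ and $\beta_l=0$ if $m=1$. Since $\delta_l^2T_l\le\langle\Ric,G^2\rangle$, inequality \eqref{eq:mixed} bounds $\int\chi^2\delta_l^2\kappa_m$ by the right-hand side of \eqref{eq:curvature}. The lemma follows because $\kappa_m\ge0$ on $B$ and $\gamma_m^2\le n\sum_{l\ge m}\delta_l^2$.
\end{proof}

\subsection{Entropy production in a ball}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
Let $o$ be the center of $B$. For $t\in(0,r^2]$, set
\begin{equation*}
\chi_t\eqdef\min\Big\{1,\frac{(r-d(o,\cdot))_+}{\sqrt t}\Big\},\qquad U_t\eqdef\big\{r-\sqrt t\le d(o,\cdot)<r\big\}.
\end{equation*}
Then $|\nabla\chi_t|^2+|\partial_t\chi_t|\le\frac2t\mathbf 1_{U_t}$ almost everywhere. The Bishop--Gromov inequality gives $|U_t|\le n\frac{\sqrt t}r|B|$, so
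\begin{equation}\label{eq:annuli}
\int_0^{r^2}\Big(1+\log\frac{r^2}t\Big)\frac{|U_t|}t\diff t\le C|B|.
\end{equation}
For $\e\in(0,r^2)$, we shall estimate from both sides the quantity
\begin{equation}
\mathscr E\eqdef\int_\e^{r^2}\!\!\int\chi_t^2\Big(\tr\III_t-\frac n{2t}\Big)\diff t.
\end{equation}

\noindent\emph{Upper bound.} Let $G=2t\III_t^\PA$, so that $0\preceq G\preceq\GG$ by Lemma \ref{lem:partition}. By \eqref{eq:riccati},
\begin{equation*}
(\partial_t-\Delta)G\preceq\frac{G-G^2}t-\Ric\,G-G\,\Ric.
\end{equation*}
Take the inner product with $G/2$ and add $\tr\III_t^\PA-\frac n{2t}=\frac1{2t}\sum_j(\gamma_j-1)$. Since $(1-\gamma)(1-\gamma^2)\ge(1-\gamma)^2$ on $[0,1]$, we obtain
\begin{equation}\label{eq:quadratic}
\tr\III^\PA_t-\frac n{2t}+(\partial_t-\Delta)\frac{|G|^2}4\le-\sum_{j=1}^n\frac{(1-\gamma_j)^2}{2t}-\langle\Ric,G^2\rangle-\frac12|\nabla G|^2.
\end{equation}
Multiply by $\chi_t^2$ and integrate in space. The Laplacian term is at most $\frac14\int\chi_t^2|\nabla G|^2+n\int|\nabla\chi_t|^2$ in absolute value. We apply Lemma \ref{lem:curvature} to the Ricci term and the remaining half of the gradient term. For some $c=c(n)\in(0,\frac12]$, this gives
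\begin{equation*}
\int\chi_t^2\Big(\tr\III_t^\PA-\frac n{2t}\Big)+\frac{\diff}{\diff t}\int\chi_t^2\frac{|G|^2}4\le-\int\chi_t^2\sum_{j=1}^n\Big(\frac{(1-\gamma_j)^2}{2t}+c\lambda_j\gamma_j^2\Big)+\frac{C|U_t|}t.
\end{equation*}
Minimizing over $\gamma_j$ shows that the $j$-th summand is at least $\frac{c\lambda_j}{1+2ct\lambda_j}$. This lower bound is at most $\frac1{2t}$, so after inserting it we may replace $\chi_t^2$ by $\mathbf 1_B$ at the cost of another term $C|U_t|/t$. Integrate in $t$, use \eqref{eq:annuli} and $|G|^2\le n$, and pass to the limit in $\PA$. The result is
\begin{equation}\label{eq:upper}
\mathscr E\le-\frac12\int_B\sum_{j=1}^n\log\frac{1+2cr^2\lambda_j}{1+2c\e\lambda_j}+C|B|.
\end{equation}

\noindent\emph{Lower bound.} Write $v=|B(x,\sqrt t)|$. The Li--Yau estimates \cite{LY86} state that
\begin{equation*}
C^{-1}e^{-d(x,z)^2/(3t)}\le v\,p_t(x,z)\le Ce^{-d(x,z)^2/(5t)}.
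\end{equation*}
Together with volume comparison, they imply
\begin{equation}\label{eq:varentropy}
\int\log^2\big(v\,p_t(x,z)\big)\,p_t(x,z)\diff z\le C.
\end{equation}
Let $N(t,x)\eqdef\mathsf{N}(t,x)-\log(|B|/r^n)$. By \eqref{eq:varentropy}, we have $|\mathsf{N}(t,x)-\log(v/t^{n/2})|\le C$. For $x\in B$ and $t\le r^2$, the Bishop--Gromov inequality then gives
\begin{equation}\label{eq:N-bounds}
|N(t,x)|\le C\Big(1+\log\frac{r^2}t\Big),\qquad\max\{N(t,x),0\}\le C+\log\frac{r^n}{|B|}.
\end{equation}
Next, consider the vector field
\begin{equation*}
Y\eqdef-\int\nabla_x(p_t\log p_t)\diff z=-\int\log(v\,p_t)\,\nabla_xp_t\diff z,
\end{equation*}
where we used $\int\nabla_xp_t\diff z=0$. By Cauchy--Schwarz, \eqref{eq:varentropy} and $\tr\III_t\le\frac n{2t}$, we have $|Y|\le C/\sqrt t$.

For each $z$, we have $(\partial_t-\Delta_x)(-p_t\log p_t)=|\nabla_xp_t|^2/p_t$. Multiply by $\chi_t^2$, integrate by parts in $(t,x)$, and then integrate in $z$. The preceding bounds justify Fubini's theorem, and we find
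\begin{equation*}
\mathscr E=\Big[\int\chi_t^2N\Big]_{t=\e}^{t=r^2}+\int_\e^{r^2}\!\!\int\Big(\big\langle\nabla(\chi_t^2),Y\big\rangle-N\,\partial_t(\chi_t^2)\Big)\diff t.
\end{equation*}
By \eqref{eq:annuli} and \eqref{eq:N-bounds}, it follows that
\begin{equation}\label{eq:lower}
\mathscr E\ge-|B|\log\frac{r^n}{|B|}-C|B|.
\end{equation}
Combine \eqref{eq:upper} with \eqref{eq:lower} and let $\e\to0$. Since $1+2cy\ge2c(1+y)$ for $y\ge0$, this proves \eqref{eq:bishop*}.
\end{proof}

\subsection{Discussion}
We end with two points on which the results are not known to be optimal.

\medskip

\noindent{\bf The sign of the curvature.} The last equation of \eqref{eq:odes} is adjoint to the linearization of the scalar Riccati equation. This determines the Bellman function along the Gaussian solutions. Its convexity is what lets us discard the diffusion term, and with it all information on how $\Ric_V$ varies from point to point. The factor $\sinh^2(\lambda t)/\sinh^2(\lambda T)$ is even in $\lambda$, so convexity fails for $\lambda<0$. For this reason $a_t$ was frozen there, which produced the quadratic term of $\bar\varphi_t$.

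\begin{question}
Does Theorem \ref{thm:signed} hold with $\varphi_t$ in place of $\bar\varphi_t$?
\end{question}

\noindent{\bf Gaussian vs. spherical constants.} Theorem \ref{thm:main} is sharp among weighted manifolds, but round spheres do not give equality. For constant $V$, inequality \eqref{eq:infinite-time} reads
\begin{equation}\label{eq:closed}
\vol(\MM)\le(2\pi e)^{n/2}\exp\left(-\frac1{2\vol(\MM)}\int_\MM\log\det\Ric\diff\vol\right).
\end{equation}
On $\mathbb S^n$, the ratio of the left-hand side to the right-hand side tends to $\sqrt{2/e}$ by Stirling's formula. The constant is therefore optimal up to a factor independent of the dimension, but our method does not identify it exactly.

\begin{question}
For $n\ge3$, can $(2\pi e)^{n/2}$ be replaced in \eqref{eq:closed} by $(n-1)^{n/2}\vol(\mathbb S^n)$?
\end{question}

\end{document}
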